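\documentclass[twocolumn, amsmath, amssymb, aps, pra]{revtex4-2}

\begin{document}

\title{Minimum return-link traffic of a self-contained quantum key distribution node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we determine how much the receiver of a lossy quantum key distribution (QKD) link must send back for each secret bit.
For qubits measured on arrival and channel transmittance $\eta$, we prove that a protocol running at a fixed fraction of the repeaterless rate needs $\log_2(1/\eta)-O(1)$ return bits per secret bit, whatever its encoding, interaction and forward communication.
On an error-free link this is tight up to the additive constant, and for the feedback used in standard BB84 we determine that constant to within $4\eta$ bits.
We also give a sifting procedure that goes below the Shannon entropy of the detection pattern, the limit of existing sifting codes, with unchanged composable security.
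In a model of a recent 10.31 km mobile node, it sustains 26\% more detections than ideal entropy coding over the same classical link, or 11\% more with linear-time coding.
All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD)~\cite{BB84} uses a classical channel alongside the quantum one. In a fiber network that channel is nearly free, but a vehicle or a satellite has to carry its own. Kim \textit{et al.}~\cite{Kim} recently ran decoy-state BB84 and all of its post-processing through one aperture over 10.31 km. They obtained 687 secret bits from 1.0666 s of quantum transmission, or 644 bps. The classical exchange for these bits took 650 s, which limits the sustained rate to about 1 bps.

This raises two questions. First, how far can the traffic be reduced? Most of it tells Alice which pulses Bob detected. Gilbert and Hamrick~\cite{Gilbert} counted this load for explicit encodings, and the lossless code of Li \textit{et al.}~\cite{Li} approaches the Shannon entropy of the detection pattern. That entropy is the best benchmark known to us, and its value per detection grows with loss.

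Second, could a different protocol avoid the growth? The repeaterless bound~\cite{PLOB} and its recent energy-constrained versions~\cite{Pirandola,Falco} treat classical communication as free. Studies of erasure channels allow unlimited feedback~\cite{Leung} or an acknowledgment of every symbol~\cite{Czap}. The rate-limited key agreement bounds of Refs.~\cite{CN,LCV} concern independent and identically distributed (i.i.d.) sources. They do not cover a sender who codes across pulses or adapts to feedback.

In this study, we address both questions by: (1) proving a lower bound on the return traffic for arbitrary encoding and interaction; (2) finding the sharp trade-off between key rate and return traffic when the feedback does not depend on the measured bits; (3) sifting below the entropy of the detection pattern; and (4) evaluating the gain for the node of Ref.~\cite{Kim}. We know of no earlier bound of type (1) or (2).

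\section{System model}

Logarithms are to base 2, $h$ is the binary entropy, and $x^+=\max(x,0)$. The lower bounds use the following model.

\subsection{Transmitter (Alice)}

Alice emits $N$ photons. Their states may be entangled with each other and with her quantum memory, and may depend on all earlier messages. Each photon independently reaches Bob with probability $\eta$, so $n=\eta N$ photons arrive on average. Eve may collect the rest. The link may also add independent, identical noise to each photon. Appendix~\ref{app:laser} extends the bounds to phase-randomized lasers whose intensities do not depend on the feedback, with $N$ the mean photon number of the block.

\subsection{Receiver (Bob)}

Every arriving photon meets the same fixed measurement, as it does in a passive linear-optical analyzer. Bob then processes the outcomes classically in any way. This processing includes threshold detection, dark counts, dead time, and any loss not attributed to Eve.

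We write an outcome as $(B_i,V_i)$, where $V_i$ takes $d\ge2$ values. The key must remain secret if the labels $B_i$ are given to Eve after transmission. In BB84, $B_i$ is the basis, $V_i$ is the bit, and $d=2$. A protocol that relies on hiding Bob's bases is covered by a trivial label and $d=4$.

\subsection{Bidirectional classical communication}

Public authenticated messages occupy a finite schedule of slots, interleaved in any way with the photons. Silence counts as a symbol. Forward messages and public randomness are free. The \emph{return traffic} $C$ is the entropy of the list of Bob's messages, so it is at most the number of bits the return link carries.

The protocol outputs $\ell$-bit keys or aborts. Let $\varepsilon$ be the sum of its composable security parameter and its abort probability on the honest link, and define
\begin{equation}
\ell_\varepsilon=(1-2\varepsilon)\ell-2,\qquad
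\beta=\frac{\ell_\varepsilon}{\eta N\log d}.
\end{equation}
We assume $\ell_\varepsilon>0$. For $d=2$, $\beta$ is essentially the key per arriving photon. At high loss, a fixed $\beta$ is a fixed fraction of the repeaterless rate $-\log(1-\eta)$~\cite{PLOB}.

We call the feedback \emph{bit-independent} if two conditions hold. The labels are drawn independently of the incoming states, as BB84 bases are. Bob's messages, apart from a closing accept/abort flag, depend on his record only through which photons arrived and their labels. Fixed-length BB84 is of this kind when Alice sends the test bits, the syndrome and the verification tag.

\section{Results and Discussion}

We give the lower bounds first, then the sifting procedure, and then its evaluation. The proofs are in the Appendices.

\subsection{Lower bounds on the return traffic}

\textbf{Theorem 1.} \textit{Every protocol in the model satisfies}
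\begin{equation}
C\ \ge\ \frac{\ell_\varepsilon}{\log d}\,
\log\frac{\beta^2}{62\,(d-1)\,\eta}.
\label{eq:general}
\end{equation}

For BB84 receivers this is at least $\log(1/\eta)-2\log(1/\beta)-6$ return bits for each of the $\ell_\varepsilon$ secret bits. The bound holds at every block length. It covers reverse reconciliation, advantage distillation and any other interactive processing.

For the second bound, define
\begin{align}
\gamma(\beta)&=\frac1\beta\int_0^\beta\log\frac1{1-x}\,dx\nonumber\\
&=\log e+\frac{1-\beta}{\beta}\log(1-\beta).
\label{eq:gamma}
\end{align}
This function increases from $\gamma(0)=0$ to $\gamma(1)=\log e\approx1.44$.

\textbf{Theorem 2.} \textit{If the feedback is bit-independent and $\eta\le1/2$, then}
\begin{equation}
C\ \ge\ \frac{\ell_\varepsilon}{\log d}
\left[\log\frac1\eta+\gamma(\beta)-4\eta\right].
\label{eq:sharp}
\end{equation}

\subsection{Sifting below the entropy of the detection pattern}

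Lossless coding tells Alice more than she needs. When the link cannot carry every click, Bob can choose a subset that is cheap to describe. He also need not finish the address of a click that sifting will discard. The first saving is a covering argument of the kind used in rate-distortion theory, for example for point patterns~\cite{Lapidoth}. The second follows the idea of interactive function computation~\cite{MaIshwar}.

Split the pulses of a key block into $m$ groups of $t$ slots, and fix $0<\theta\le1$. Call a group occupied if it contains a click, and let $u$ be the number of occupied groups. After transmission, the parties proceed as follows.
\begin{enumerate}
\item Bob sends $u$. In a fixed public list of sets of $s=\lfloor\theta u\rfloor$ groups, he finds the first set whose groups are all occupied, and sends its index. He keeps the first click in each of these groups and drops all other clicks.
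\item Alice sends the intensities and bases of the $t$ slots in each announced group.
\item For each announced group, Bob sends the slot of the kept click if the bases agree there, and the symbol ``none'' otherwise.
\end{enumerate}
Alice then sends her test bits, setting totals, syndrome, verification tag and hash seeds. Bob returns an accept/abort flag and, in a variable-length protocol, his error counts.

For security we use the receiver assumption of Ref.~\cite{Kim}. The device first decides, independently of the basis, whether a pulse is accepted, then squashes it to a qubit~\cite{Gittsovich} and measures that qubit ideally. Let $\mathcal P$ be a BB84 protocol, with or without decoy states, with three properties:
\begin{itemize}
\item[(i)] After transmission it publishes the intensities, bases, click positions and sifted test bits.
\item[(ii)] It then uses only the sifted clicks and the totals of Alice's settings.
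\item[(iii)] It is secure against coherent attacks in which Eve supplies a qubit or vacuum to each ideal measurement.
\end{itemize}

For the traffic we use an i.i.d.\ honest link. Intensity $k$ clicks with probability $Q_k$, the mean click probability is $Q$, and a group is occupied with probability $G=1-(1-Q)^t$. For independent intensities $k_1,\dots,k_t$, put
\begin{equation}
H_t=\mathbb E\left[\frac{Q_{k_1}}{Q}
\log\frac{Q_{k_1}+\dots+Q_{k_t}}{Q_{k_1}}\right].
\label{eq:Ht}
\end{equation}

\textbf{Theorem 3.} \textit{There are lists for which step 1 never fails and the following statements hold. (a) Replacing the sifting of $\mathcal P$ by steps 1--3 preserves its security parameter against coherent attacks. (b) On the honest link, kept clicks have the same statistics as ordinary clicks. (c) For a balanced receiver, steps 1 and 3 use on average at most $\theta mG\,c+2\log(m+1)+5$ bits to keep on average at least $\theta mG-1$ clicks, where}
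\begin{equation}
c=\log\frac1G+\gamma(\theta)+1+\frac{tQ}{2G}H_t .
\label{eq:cost}
\end{equation}
\textit{The first two terms are the cost of step 1, for any basis bias.}

Lossless coding of the clicks and bases costs $h(Q)/Q+1\approx\log(e/Q)+1$ bits per click. For small $tQ$, Eq.~(\ref{eq:cost}) is lower by about $\log e-\gamma(\theta)+\log t-H_t/2$.

The procedure meets the lower bounds. Take single photons, $t=1$, and a basis bias that tends to one, so that step 3 costs $o(1)$ bits per kept click. At quantum bit error rate (QBER) $E$, this protocol asymptotically yields $1-2h(E)$ secret bits per click with forward reconciliation and $\varepsilon\to0$~\cite{LCA,TLGR}. Let $c^*$ be the least asymptotic value of $C/\ell$ at given $\beta\in(0,1)$, for $d=2$ and $E=0$. Choosing $\theta=\beta$ gives
\begin{equation}
\log\frac1\eta-2\log\frac1\beta-6\ \le\ c^*\ \le\ \log\frac1\eta+\gamma(\beta).
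\label{eq:law}
\end{equation}
By Theorem 2, the right-hand side is optimal to within $4\eta$ bits among protocols with bit-independent feedback, for every $\eta\le1/2$.

With errors, the lower bounds still hold. For $\beta<1-2h(E)$, the upper bound becomes at most $\log(e/\eta)/[1-2h(E)]$. At $E=2.5\%$ the leading coefficients therefore differ by a factor of 1.51.

\subsection{Application to the 10.31 km link}

Reference~\cite{Kim} reports a 100 MHz source with intensities $0.8$, $0.1$ and $0$ in the ratio $2:1:1$. The raw rate is 509,093 clicks per second, and the noise is $2.5\times10^{-5}$ per gate for each of four detectors. The full-duplex classical link has a payload rate of 1.866 Mbps. We assume balanced bases and synchronized slots.

Known coding already removes most of the reported delay. The reported block has 106,659,421 pulses. Its click count is not given, but the raw rate suggests $5.4\times10^5$, and we allow $6\times10^5$. A Rice code spends $8+\lfloor g/128\rfloor$ bits on a gap of $g$ slots. With one basis bit per click, Bob sends fewer than $6.24\times10^6$ bits. Alice needs at most four bits per click, plus $3\times10^5$ bits for the 28,416-bit syndrome, two Toeplitz seeds and the totals. The same 687-bit key is then obtained with 4.8 s of transfer in place of 650 s. We therefore measure our gain against ideal entropy coding.

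We fit $Q_k=10^{-4}+1-e^{-\eta k}$ to the raw rate. This gives $\eta\approx0.0118$, $Q=5.09\times10^{-3}$, and
\begin{equation}
(Q_{0.8},Q_{0.1},Q_0)\approx(9.49,\ 1.28,\ 0.10)\times10^{-3}.
\end{equation}
The three intensities contribute fractions $0.9323$, $0.0628$ and $0.0049$ of the clicks. A block of 131,072 sifted $Z$-basis signal bits then takes $5.62\times10^5$ clicks.

For $t=3$ we have $G=0.015195$, $\log(1/G)=6.040$ and $tQ/G=1.005$. Given $k_1$, the logarithm in Eq.~(\ref{eq:Ht}) has mean $0.970$, $2.821$ and $6.116$ for the three intensities. Hence $H_3=1.111$ and
\begin{equation}
c=7.60+\gamma(\theta).
\end{equation}
There are $5.065\times10^5$ occupied groups per second. At $\theta=0.46$, where $\gamma=0.40$, the return traffic is 1.864 Mbps and fits the link.

The forward traffic fits too. Alice codes a signal setting in two bits and any other setting in three. A slot of an occupied group holds a signal with probability $[1-(1-Q_{0.8})(1-Q)^2]/(2G)=0.643$, so step 2 costs 7.07 bits per kept click. Test bits add 0.25 and the per-block messages add at most 0.54.

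Table~\ref{tab} collects the results. By Theorem 3(b), all gains are scaled by a common factor and all error rates are unchanged. The asymptotic decoy-state key formula~\cite{Ma} is homogeneous of degree one in the gains, so the key rate is proportional to the rate of kept clicks. It exceeds that of ideal entropy coding by 11\% at $\theta=1$ and by 26\% at $\theta=0.46$.

\begin{table}[t]
\caption{\label{tab}Traffic in bits per kept click, and throughput allowed by the classical link. The first row is derived from Ref.~\cite{Kim}; the others are calculated in the i.i.d.\ model. The last column assumes the reported yield of 687 bits per block and excludes computing time. It is not a new finite-key calculation.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Sifting & Return & Forward & Clicks/s & Key (bps)\\
\colrule
Ref.~\cite{Kim} & $\sim1100$ & $\sim1100$ & $\sim870$ & 1.06\\
Entropy limit & 10.06 & 2.86 & $1.86\times10^5$ & 227\\
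$t=3$, $\theta=1$ & 9.04 & 7.86 & $2.06\times10^5$ & 252\\
$t=3$, $\theta=0.46$ & 8.00 & 7.86 & $2.33\times10^5$ & 285\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Practical scalability and limitations}

The return link sets a ceiling that a faster source cannot lift. At $\eta=0.0118$, with all loss attributed to Eve and $d=2$, Theorem 2 requires at least 6.35 return bits per secret bit. A 1.866 Mbps link therefore supports less than 0.30 Mbps of key with bit-independent feedback. At 40 dB of loss and $\beta=1/2$, the error-free optimum for such feedback is 13.7 bits per secret bit, and no protocol in the model goes below 5.3.

For $\theta=1$, steps 1 and 3 need only arithmetic coding, which runs in linear time. For $\theta<1$, our encoder searches an exponentially long list. The 26\% figure is thus an achievable coding rate, for which we have not constructed a fast code.

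We do not enlarge the key extracted from a given block, and we do not claim that Table~\ref{tab} is optimal for a noisy laser link. Theorem 1 is informative only when $\beta^2>62(d-1)\eta$, which excludes the operating point of Ref.~\cite{Kim}. Theorem 2 has no such restriction. Neither theorem covers homodyne receivers, receivers with quantum memory, or relays.

\section{Conclusion}

In this work, we have shown that loss imposes a classical cost on QKD with photon-counting qubit receivers. At a fixed fraction of the repeaterless rate, each secret bit needs $\log(1/\eta)-O(1)$ bits on the return link, and this is attained on an error-free link. For bit-independent feedback, the optimum is $\log(1/\eta)+\gamma(\beta)$ to within $4\eta$.

The entropy of the detection pattern is not the limit for sifting. Choosing which clicks to announce, and sending their addresses in two stages, raises the throughput of a bandwidth-limited node beyond that of ideal entropy coding, with the same optics and security parameter.

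\appendix

\section{Reduction to a Classical Problem}

Let Eve collect the lost photons and measure them as Bob would, including any link noise. Alice and Bob then see the honest statistics. Every photon has an outcome $X_i=(B_i,V_i)$, whoever measures it. Let $D\subseteq\{1,\dots,N\}$ be the set that reaches Bob, with indicators $D_i$. Bob's record is $Y_i=X_i$ for $i\in D$ and $Y_i=\varnothing$ otherwise. Eve has the transcript $M$ and
\begin{equation}
Z=\big(D,\ (B_i)_{i\le N},\ (V_i)_{i\notin D}\big).
\end{equation}

The measurement does not depend on $D$, so we may regard it as made at emission. Alice and these measurements then form a device with classical inputs and outputs, which can be driven by a classical random tape $\Omega$. Each $X_i$, each forward message, and Alice's key $K$ is a function of $\Omega$ and the earlier messages. Bob's messages and key $K_B$ are functions of his tape $R$ and his past view. The variables $\Omega$, $R$ and $D$ are independent.

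Fixing Bob's view at any time constrains $\Omega$ and $R$ separately. They therefore remain independent given that view. In particular, $H(K|M,Y)\le H(K|K_B)$.

Define the keys arbitrarily when the protocol aborts. Then $(K,K_B,M,Z)$ is within variational distance $\varepsilon$ of $(K^*,K^*,M,Z)$, where $K^*$ is uniform and independent of $(M,Z)$. Fano's inequality gives $H(K|K_B)\le\varepsilon\ell+1$. Applied to a maximal coupling given $(M,Z)$, it also gives $H(K|M,Z)\ge\ell-\varepsilon\ell-1$. Hence
\begin{equation}
H(K|M,Z)-H(K|M,Y)\ \ge\ \beta n\log d.
\label{eq:gap}
\end{equation}
The left side is at most $H(Y|Z)\le n\log d$, so $\beta\le1$. Since $\Omega$ and Bob's messages determine $M$,
\begin{equation}
I(D;\Omega,M)=I(D;M|\Omega)\le H(M|\Omega)\le C.
\label{eq:info}
\end{equation}
From here on, security enters only through Eq.~(\ref{eq:gap}).

\section{Treatment of Arbitrary Feedback}

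We let Eve repeatedly sample a record consistent with her knowledge, and we give her the outcomes where its pattern overlaps Bob's. Sampling a consistent view and learning its intersection with the real one is the idea behind the attacks on random-oracle key agreement in Refs.~\cite{IR,BM}. Here we track it through entropies. We show that the overlaps must be large while secret key remains, and that large overlaps require a large $C$.

Let $\psi(x)=x\log[e(d-1)/x]$. On $[0,1]$ it is concave, increasing, and at least $h(x)+x\log(d-1)$.

\textbf{Lemma.} \textit{Let $Y'$ be a record with pattern $D'$, such that $(Y',M)$ has the law of $(Y,M)$. Suppose that its labels agree with the true ones, and that the expected number of $i\in D'$ with $V_i'\ne V_i$ is at most $fn$, where $f\le1$. Then}
\begin{equation}
H(Y'|\Omega,M)-H(Y|\Omega,M)\le n\psi(f).
\end{equation}

\textit{Proof.} The left side equals $H(Y',M|\Omega)-H(Y,M|\Omega)$. Expand both terms by the chain rule in time order.

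A forward message contributes zero to both. A return message contributes its entropy given Bob's past view to the second term, by the conditional independence above. It contributes at most this much to the first, because we may drop $\Omega$ from the conditioning and the two laws then agree.

Photon $i$ contributes exactly $h(\eta)$ to the second term, since $D_i$ is independent of the past and $X_i$ is fixed by $\Omega$ and the earlier messages. By Fano's inequality, it contributes at most $H(Y_i'|X_i)\le h(\eta)+\eta\psi(x_i)$ to the first, where $x_i=\Pr[V_i'\ne V_i\,|\,i\in D']$. The mean of the $x_i$ is at most $f$. Summing and using concavity proves the claim. \hfill$\square$

\textit{Sampling.} Set $F_0=(M,Z)$ and $J_0=\emptyset$. At step $j$, use fresh randomness to draw $\Omega_j$ from the law of $\Omega$ given $F_{j-1}$. Then draw $Y^{(j)}$ from the law of $Y$ given $(\Omega,M)$, evaluated at $(\Omega_j,M)$. Let $D^{(j)}$ be its pattern, and set
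\begin{align}
J_j&=J_{j-1}\cup(D\cap D^{(j)}),\nonumber\\
F_j&=\big(F_{j-1},\,D^{(j)},\,(V_i)_{i\in J_j}\big),\\
f_j&=\mathbb E|J_j\setminus J_{j-1}|/n,\qquad
g_j=\beta-\textstyle\sum_{a\le j}f_a.\nonumber
\end{align}
The triple $(\Omega_j,M,Y^{(j)})$ has the law of $(\Omega,M,Y)$. The outcomes computed from $(\Omega_j,M)$ agree with everything recorded in $F_{j-1}$. So $Y^{(j)}$ has the true labels, and its values can be wrong only on $J_j\setminus J_{j-1}$.

By construction, $H(Y^{(j)}|\Omega,F_{j-1},\Omega_j)=H(Y|\Omega,M)$. The Lemma therefore gives
\begin{align}
n\psi(f_j)&\ge I(Y^{(j)};F_{j-1},\Omega_j|\Omega,M)\nonumber\\
&=I(Y^{(j)};F_{j-1}|\Omega,M)\nonumber\\
&\quad+I(Y^{(j)};\Omega_j|F_{j-1}).
\label{eq:split}
\end{align}
In the last term we dropped $\Omega$, which is independent of $(\Omega_j,Y^{(j)})$ given $F_{j-1}$.

Since $F_{j-1}$ contains $D$ and the earlier sampled patterns, the first term is at least
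\begin{equation}
I_j=I(D^{(j)};D\,|\,\Omega,M,D^{(1)},\dots,D^{(j-1)}).
\end{equation}
For the second term, let $K_j$ be the key computed from $(\Omega_j,M)$. The term is at least
\begin{equation}
I(Y^{(j)};K_j|F_{j-1})\ge H(K|F_{j-1})-H(K|M,Y).
\label{eq:left}
\end{equation}
Given $F_{a-1}$, the pattern $D^{(a)}$ is independent of $K$. The newly revealed values have conditional entropy at most $nf_a\log d$. Thus $H(K|F_a)\ge H(K|F_{a-1})-nf_a\log d$. By Eq.~(\ref{eq:gap}), the right side of Eq.~(\ref{eq:left}) is at least $ng_{j-1}\log d$. Whenever $g_{j-1}>0$, Eq.~(\ref{eq:split}) now yields
\begin{equation}
0\le I_j\le n\,[\psi(f_j)-g_{j-1}].
\label{eq:step}
\end{equation}

\textit{Stopping.} Put $g_*=(2/\ln2)\sqrt{(d-1)\eta}$. If $\beta\le g_*$, the right side of Eq.~(\ref{eq:general}) is negative and there is nothing to prove. Otherwise, let $r$ be the first index with $g_r\le g_*$. It is finite, because $\psi(f_j)\ge g_{j-1}>g_*$ keeps $f_j$ above a positive constant until then. It is also deterministic, because the $f_j$ are expectations. For $W=(D^{(1)},\dots,D^{(r)})$, the chain rule and Eq.~(\ref{eq:info}) give
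\begin{equation}
I(D;W)\le C+\sum_{j\le r}I_j .
\label{eq:upper}
\end{equation}

\textit{Information in the overlaps.} The sets $U_j=D^{(j)}\setminus\bigcup_{a<j}D^{(a)}$ are disjoint and determined by $W$. They satisfy $\mathbb E|U_j|\le n$ and $\mathbb E|U_j\cap D|=nf_j$. Let
\begin{equation}
T(D,W)=\sum_{j\le r}|U_j\cap D|\log\frac{f_j}{\eta},
\end{equation}
and let $\tilde D$ be an independent copy of $D$. The variational formula for relative entropy, applied for each $W$, gives
\begin{align}
I(D;W)&\ge\mathbb E\,T-\mathbb E\log\mathbb E_{\tilde D}\,2^{T(\tilde D,W)}\nonumber\\
&=\mathbb E\,T-\sum_{j\le r}\mathbb E|U_j|\log(1-\eta+f_j)\nonumber\\
&\ge n\sum_{j\le r}f_j\log\frac{f_j}{e\eta}.
\label{eq:lower}
\end{align}
Combining Eqs.~(\ref{eq:step}), (\ref{eq:upper}) and (\ref{eq:lower}),
\begin{align}
\frac Cn&\ge\sum_{j\le r}\left[f_j\log\frac{f_j^2}{e^2(d-1)\eta}+g_{j-1}\right]\nonumber\\
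&\ge\sum_{j\le r}2f_j\log\frac{g_{j-1}}{g_*}.
\end{align}
The second line uses $x-2\log(ex)\ge-2\log(2/\ln2)$ with $x=g_{j-1}/f_j$; the minimum is at $x=2/\ln2$.

We have $f_j=g_{j-1}-g_j$, and $\log(x/g_*)$ is increasing and changes sign at $g_*$. Therefore
\begin{align}
\frac Cn&\ge\int_{g_*}^\beta2\log\frac x{g_*}\,dx\nonumber\\
&\ge\int_0^\beta2\log\frac x{g_*}\,dx=\beta\log\frac{\beta^2}{e^2g_*^2}.
\end{align}
Since $(2e/\ln2)^2<62$, Theorem 1 follows. \hfill$\square$

\section{Treatment of Bit-Independent Feedback}

Delete the closing flag and let both parties compute their keys as if it were ``accept''. This changes the keys only on abort, so Eq.~(\ref{eq:gap}) still holds. The label string $B$ can be drawn in advance as part of $\Omega$. The likelihood of Bob's messages depends only on $(M,B,D)$, and that of Alice's only on $(M,\Omega)$. Hence $D$ and $\Omega$ are independent given $(M,B)$.

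We couple $D$ to a second pattern $D'$ one coordinate at a time, following Marton's method~\cite{Marton}, but so as to minimize their overlap. Let $p_i=\Pr[D_i=1|M,B,D_{<i}]$, and let $p_i'$ be the same function evaluated at $D'_{<i}$. With independent uniform $\xi_i\in[0,1]$, set $D_i=1$ if $\xi_i<p_i$, and $D_i'=1$ if $\xi_i>1-p_i'$. Given $(M,B)$, both patterns have the correct law. Convexity of $x^+$ gives
\begin{align}
\mathbb E|D\cap D'|&=\sum_i\mathbb E(p_i+p_i'-1)^+\nonumber\\
&\le\sum_i\mathbb E(2p_i-1)^+.
\end{align}

Eve samples $D'$ from this coupling given $(M,B,D)$. Then $(\Omega,M,D')$ has the law of $(\Omega,M,D)$. If she is also given the values on $D\cap D'$, she knows the whole record with pattern $D'$. Therefore
\begin{equation}
H(K|M,Z)\le H(K|M,Y)+\mathbb E|D\cap D'|\log d,
\end{equation}
and Eq.~(\ref{eq:gap}) gives $\sum_i\mathbb E(2p_i-1)^+\ge\beta n$.

Let $\delta(p\|q)$ be the binary relative entropy, and let $0<\zeta<1/2$ and $\lambda=\log[(1-\zeta)/\zeta]$. The identity $\delta(p\|\zeta)-\delta(p\|1-\zeta)=(2p-1)\lambda$ shows that $\delta(p\|\zeta)\ge\lambda(2p-1)^+$. Using Eq.~(\ref{eq:info}) and $\mathbb Ep_i=\eta$,
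\begin{align}
C&\ge I(D;M,B)=\sum_i\mathbb E\,\delta(p_i\|\eta)\nonumber\\
&=\sum_i\mathbb E\,\delta(p_i\|\zeta)-N\delta(\eta\|\zeta)\nonumber\\
&\ge\lambda\beta n-N\delta(\eta\|\zeta).
\end{align}
For $\beta<1$, choose $\zeta=\eta(1-\beta)$. From $\ln x\ge1-1/x$,
\begin{equation}
-\delta(\eta\|\zeta)\ge\eta\log(1-\beta)+(1-\eta)\eta\beta\log e.
\end{equation}
Thus
\begin{equation}
\frac{C}{\beta n}\ge\log\frac1\eta+\gamma(\beta)+\log(1-\zeta)-\eta\log e.
\end{equation}
For $\eta\le1/2$ we have $\log(1-\zeta)\ge-2\eta$, which proves Theorem 2. The case $\beta=1$ follows by taking a limit from below. \hfill$\square$

\section{Treatment of Laser Sources}
\label{app:laser}

For phase-randomized pulses, Eve can learn the list $\nu$ of photon numbers without disturbing the states. Linear optics acts on each photon separately, and the photons of a pulse are exchangeable, so she can number them at random. We assume that $\nu$ does not depend on Bob's messages. Given $\nu$, the classical model then holds with some mean $n_\nu$ of arriving photons, where $\mathbb En_\nu=n$.

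Let $\beta_\nu n_\nu\log d$ be the left side of Eq.~(\ref{eq:gap}) given $\nu$. Blocks without photons contribute at most zero and can be omitted. Eve holds $\nu$, and conditioning cannot increase Bob's uncertainty, so $\mathbb E[n_\nu\beta_\nu]\ge n\beta$. The conditional return traffic satisfies $\mathbb EC_\nu\le C$.

Each theorem gives $C_\nu\ge n_\nu\Phi(\beta_\nu)^+$ for a convex $\Phi$ with $\Phi(0)=0$. Extended by zero to negative arguments, $\Phi^+$ is convex and nondecreasing. Jensen's inequality with weights $n_\nu/n$ gives $C\ge n\Phi(\beta)^+$. \hfill$\square$

\section{Treatment of the Sifting Procedure}

\textit{Lists.} Let $\rho=\binom ms/\binom us$, and draw $\lceil\rho m\rceil$ independent uniform sets of $s$ groups. A given set of $u$ groups contains none of them with probability at most $e^{-m}$. There are at most $2^m$ such sets, so some list works for all of them. By Eq.~(\ref{eq:gamma}),
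\begin{align}
\log\rho&=\sum_{j<s}\log\frac{m-j}{u-j}\nonumber\\
&\le s\log\frac mu+\sum_{j<s}\log\frac1{1-j/u}\nonumber\\
&\le\theta u\left[\log\frac mu+\gamma(\theta)\right].
\end{align}
Sending $u$ and the index takes at most $\log\rho+2\log(m+1)+3$ bits. The bound on $\log\rho$ is concave in $u$, and $\mathbb Eu=mG$. This gives the first two terms of Eq.~(\ref{eq:cost}).

\textit{Statistics.} The announced set depends only on which groups are occupied. Given that information, the occupied groups are i.i.d. The first click of a group has the law of one slot conditioned on clicking, because the other slots are independent of it. This proves (b).

\textit{Step 3.} Use an arithmetic code that assigns probability $1/2$ to ``none'' and $Q_{k_i}/(2\sum_jQ_{k_j})$ to slot $i$. Its total overhead is at most two bits. The bases agree with probability $1/2$, independently of the settings and click positions. Given the intensities, slot $i$ holds the first click with probability at most $Q_{k_i}$. The mean length per occupied group is therefore at most
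\begin{equation}
1+\frac1{2G}\sum_{i=1}^t\mathbb E\left[Q_{k_i}\log\frac{\sum_jQ_{k_j}}{Q_{k_i}}\right]
=1+\frac{tQ}{2G}H_t.
\end{equation}
This proves (c).

\textit{Security.} Given any attack on the modified protocol, construct an attack on $\mathcal P$ as follows. Eve runs the given attack and applies Bob's acceptance test and squashing map herself. She thereby learns the click pattern. She computes which clicks step 1 would keep, forwards those qubits, and sends vacuum in every other slot.

The sifted data and the keys are the same in both experiments. The message of step 1 is a function of the pattern she knows. The remaining messages are functions of the public record of $\mathcal P$. The final state of the modified protocol is thus obtained from that of $\mathcal P$ by an operation on Eve's side. This operation maps the ideal state to the ideal state and cannot increase trace distance, which proves (a). The argument does not use the i.i.d.\ model. \hfill$\square$

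\end{document}
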